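# A SHORT PROOF OF CHOW'S THEOREM ON INVARIANT MEASURES FOR SEMILINEAR STOCHASTIC WAVE EQUATIONS

Claude

*Autonomous unpublished manuscript*

Damped stochastic wave equations with Lipschitz nonlinearity and multiplicative noise are considered in a bounded domain. A short proof is given of Chow's theorem that, under an explicit smallness condition, the transition probabilities converge exponentially to a unique invariant measure. One complex integrating factor removes the unbounded operator and extracts the decay, so that no approximation of solutions is needed. The proof uses fewer hypotheses than the original and gives twice its rate. Two examples illustrate the conditions.

**1. Introduction.** The vibrations of a damped medium under random forcing are commonly described by an equation of the form

$$(1.1)\qquad \partial_t^2u+2\alpha\,\partial_tu=Au+F(u)+\Sigma(u)\,\partial_tW,$$

where $A$ is an elliptic operator, $\alpha>0$ and $W$ is a Wiener random field. Chow's study of the large-time behavior of (1.1) culminates in Theorem 7.1 of [4]: if $F$ and $\Sigma$ have small enough growth and Lipschitz constants, then there is a unique invariant measure, and it is approached at an exponential rate. This is the theorem we reprove. The results of [4] on locally Lipschitz coefficients are neither used nor reproved.

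The idea can be seen on a single oscillator, $\ddot x+2\alpha\dot x+\eta x=\dot\beta$, driven by a Brownian motion $\beta$. If $\eta>\alpha^2$ and $\omega=\sqrt{\eta-\alpha^2}$, the complex amplitude $\psi=\dot x+\alpha x+i\omega x$ satisfies

$$d\big(e^{(\alpha-i\omega)t}\psi_t\big)=e^{(\alpha-i\omega)t}\,d\beta_t .$$

The frequency, however large, now appears only in a phase. Some modes of (1.1) may be overdamped, so we extract only a part $\lambda\le\alpha$ of the damping. With $\Lambda^2=-A-\lambda(2\alpha-\lambda)$,

$$(1.2)\qquad \partial_t^2+2\alpha\,\partial_t-A=(\partial_t+\lambda-i\Lambda)(\partial_t+\lambda+i\Lambda)+2(\alpha-\lambda)(\partial_t+\lambda).$$

The last term is a residual damping, which has a favorable sign. The product has the integrating factor $e^{(\lambda-i\Lambda)t}$, which is $e^{\lambda t}$ times a unitary operator. After this factor is applied, the Itô isometry and Gronwall's lemma give the only estimate we need.

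The proof in [4] has more stages. An energy equation is obtained by Galerkin approximation, the Burkholder–Davis–Gundy inequality and a passage to the limit. A pseudo energy is then introduced and its cross term is estimated. Finally, as in Da Prato and Zabczyk [6], the noise is extended to negative times, and a moment bound uniform in time is combined with a stability estimate to let the initial time tend to $-\infty$. Bo, Shi and Wang [1] adopt the pseudo energy and the backward construction for Lévy noise. For abstract dissipative equations, Farkas, Friesen, Rüdiger and Schroers [7] work with Wasserstein distances and obtain stability through Yosida approximation and Itô's formula. Semigroup arguments are given by Cheban and Liu [3] and, for wave equations with additive noise, by Lei, Bréhier and Gan [11]. Their smallness conditions involve the decay constants of the semigroup, in place of Chow's explicit inequality.

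The devices used below are known separately. The exponential substitution and the complex first-order form of a wave equation are classical. The variable $\partial_tu+\lambda u$ and the comparison of solutions driven by the same noise are used in [4], and norms of the type (3.4) go back at least to Mora [12]. Removing a generator by a unitary group is the moving frame method of Filipović, Tappe and Teichmann [8]; see also Hausenblas and Seidler [9]. Constructing an invariant measure by contraction in a space of measures is standard; see [10], and [2] for a wave equation. Our contribution is to combine them through (1.2). One identity then replaces both the approximation argument and the cross-term estimate, and it covers Chow's whole range of constants.

**2. Summary of results.** Section 3 fixes the setting and proves two lemmas: a mean energy equation (Lemma 3.1) and an exponential estimate for the difference of two solutions (Lemma 3.2). In Section 4, Chow's theorem is deduced from Banach's fixed point theorem (Theorem 4.1). Neither a two-sided noise nor a moment bound uniform in time is required. Section 5 gives an application, and an example showing that a minimum sign printed in the hypotheses of [4] has to be corrected.

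Besides the basic properties of the Itô integral, we quote two textbook results. One is the well-posedness and Markov property of equations with globally Lipschitz coefficients, which [4] also quotes. The other is the completeness of the Kantorovich metric. Each is stated where it is used.

**3. Energy equation and exponential estimate.** Let $\mathcal D\subset\mathbf R^d$ be a bounded domain with $C^2$ boundary, and let $H=L^2(\mathcal D)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. As in [4], $A$ is a second-order elliptic operator with Dirichlet boundary condition such that $-A$ is self-adjoint and strictly positive. Thus $H$ has an orthonormal basis $\{e_n\}$ with $-Ae_n=\eta_ne_n$ and $0<\eta_1\le\eta_2\le\cdots$. The domain of $\sqrt{-A}$ is $H_0^1$, and we set $\|u\|_1=\|\sqrt{-A}\,u\|$. The state space is $\mathcal H=H_0^1\times H$, with $\|(u;v)\|^2=\|u\|_1^2+\|v\|^2$.

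Let $W$ be a Wiener random field whose covariance function satisfies $r(x,x)\le r_0$. Expand it as $W_t=\sum_jq_j\beta_j(t)$, with $q_j\in H$ and independent Brownian motions $\beta_j$. Then $\sum_jq_j(x)^2=r(x,x)$ a.e., so that, for $\sigma\in H$,

$$\|\sigma\|_R^2:=\int_{\mathcal D}r(x,x)\sigma(x)^2\,dx=\sum_j\|\sigma q_j\|^2<\infty .$$

Hence $\|\sigma\|_R$ is the Hilbert–Schmidt norm that enters the Itô isometry for multiplication by $\sigma$, and the usual stochastic integral ([5], Chapter 4) applies.

Let $F,\Sigma:H_0^1\to H$ satisfy

$$(3.1)\qquad \|F(u)-F(u')\|^2\le k_1\|u-u'\|_1^2,\qquad \|\Sigma(u)-\Sigma(u')\|_R^2\le k_2\|u-u'\|_1^2,$$

and write (1.1) as the system

$$(3.2)\qquad du_t=v_t\,dt,\qquad dv_t=[Au_t-2\alpha v_t+F(u_t)]\,dt+\Sigma(u_t)\,dW_t .$$

Its linear part is a bounded perturbation of a skew-adjoint operator on $\mathcal H$ and so generates a $C_0$-semigroup. For such a linear part and globally Lipschitz coefficients, each $\xi\in\mathcal H$ is the initial value of a unique continuous mild solution $\phi_t(\xi)=(u_t;v_t)$. Its second moment is locally bounded in $t$, and these solutions form a time-homogeneous Markov family ([5], Theorem 7.4 and Chapter 9).

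The semigroup commutes with the orthogonal projection onto the plane spanned by $(e_n;0)$ and $(0;e_n)$. The projected mild equation is therefore the variation of constants formula for a two-dimensional system. Thus (3.2) holds when tested against each $e_n$, and equations containing $A$ will be understood in this sense.

Throughout, $\lambda$ is a number such that

$$(3.3)\qquad 0<\lambda\le\min\{\alpha,\ \eta_1/(4\alpha)\}.$$

Then $0<\lambda(2\alpha-\lambda)\le\eta_1/2$ and $\lambda^2\le\eta_1/4$. Define $\Lambda$ by $\Lambda e_n=\omega_ne_n$, where $\omega_n=\sqrt{\eta_n-\lambda(2\alpha-\lambda)}$. We regard $H_{\mathbf C}=H\oplus iH$ as a real Hilbert space, and to each $\phi=(u;v)\in\mathcal H$ we attach

$$(3.4)\qquad w=v+\lambda u,\qquad \psi=w+i\Lambda u,\qquad \|\psi\|^2=\|w\|^2+\|\Lambda u\|^2 .$$

We have

$$(3.5)\qquad \tfrac12\|u\|_1^2\le\|\Lambda u\|^2\le\|u\|_1^2,\qquad \tfrac13\|\phi\|^2\le\|\psi\|^2\le2\|\phi\|^2 .$$

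The first pair of inequalities says that $\eta_n/2\le\omega_n^2\le\eta_n$. The second follows from it, because $\lambda\|u\|\le\frac12\|u\|_1$ gives $\|w\|^2\le2\|v\|^2+\frac12\|u\|_1^2$ and $\|v\|^2\le2\|w\|^2+\frac12\|u\|_1^2$.

LEMMA 3.1 (Energy equation). *Let $(u_t;v_t)$ be a continuous adapted process in $\mathcal H$, with nonrandom initial value, such that*

$$du_t=v_t\,dt,\qquad dv_t=[Au_t-2\alpha v_t+f_t]\,dt+\sigma_t\,dW_t .$$

*Suppose that $f$ and $\sigma$ are predictable in $H$ and that $E\{\|(u_t;v_t)\|^2+\|f_t\|^2+\|\sigma_t\|_R^2\}$ is locally bounded. Then*

$$(3.6)\qquad e^{2\lambda t}E\|\psi_t\|^2=\|\psi_0\|^2+\int_0^te^{2\lambda s}E\big\{2(w_s,f_s)+\|\sigma_s\|_R^2-4(\alpha-\lambda)\|w_s\|^2\big\}\,ds .$$

PROOF. Put $g=f-2(\alpha-\lambda)w$, and let a superscript $n$ denote the coefficient of $e_n$. The system reads

$$du^n=(w^n-\lambda u^n)\,dt,\qquad dw^n=(-\omega_n^2u^n-\lambda w^n+g^n)\,dt+(e_n,\sigma\,dW).$$

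Hence $\psi^n=w^n+i\omega_nu^n$ satisfies

$$d\psi^n+(\lambda-i\omega_n)\psi^n\,dt=g^n\,dt+(e_n,\sigma\,dW).$$

Let $U_t=e^{(\lambda-i\Lambda)t}$, so that $(U_ta,U_tb)=e^{2\lambda t}(a,b)$ for $a,b\in H_{\mathbf C}$. Multiplying the last equation by $e^{(\lambda-i\omega_n)t}$ and integrating gives

$$U_t\psi_t=Y_t+M_t,\qquad Y_t=\psi_0+\int_0^tU_sg_s\,ds,\qquad M_t=\int_0^tU_s\sigma_s\,dW_s .$$

Indeed, both sides belong to $H_{\mathbf C}$ and have the same coefficients. Since $Y$ is absolutely continuous,

$$\|Y_t+M_t\|^2=\|\psi_0\|^2+2\int_0^t(Y_s+M_t,\,U_sg_s)\,ds+2(\psi_0,M_t)+\|M_t\|^2 .$$

Take expectations. As $M$ is a square-integrable martingale, $E(\psi_0,M_t)=0$, and $M_t$ may be replaced by $M_s$ in the integral. The integrand then becomes $(U_s\psi_s,U_sg_s)=e^{2\lambda s}(w_s,g_s)$, because $g_s$ is real. Finally, $E\|M_t\|^2=\int_0^te^{2\lambda s}E\|\sigma_s\|_R^2\,ds$ by the Itô isometry. This proves (3.6). $\square$

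LEMMA 3.2 (Exponential estimate). *Assume* (3.1), (3.3) *and*

$$(3.7)\qquad k_1+k_2\lambda\le\lambda^2/2 .$$

*Then, for all $\xi,\xi'\in\mathcal H$ and $t\ge0$,*

$$E\|\phi_t(\xi)-\phi_t(\xi')\|^2\le6e^{-\lambda t}\|\xi-\xi'\|^2 .$$

PROOF. Apply Lemma 3.1 to $(u_t;v_t)=\phi_t(\xi)-\phi_t(\xi')$, with $f$ and $\sigma$ the differences of the values of $F$ and $\Sigma$ along the two solutions. By (3.1), (3.7) and (3.5),

$$2(w,f)+\|\sigma\|_R^2\le\lambda\|w\|^2+\Big(\frac{k_1}{\lambda}+k_2\Big)\|u\|_1^2\le\lambda\|w\|^2+\frac\lambda2\|u\|_1^2\le\lambda\|\psi\|^2 .$$

Since $\lambda\le\alpha$, the function $y(t)=e^{2\lambda t}E\|\psi_t\|^2$ satisfies $y(t)\le y(0)+\lambda\int_0^ty(s)\,ds$. Gronwall's lemma gives $E\|\psi_t\|^2\le e^{-\lambda t}\|\psi_0\|^2$, and (3.5) completes the proof. $\square$

**4. Invariant measures.** Let $P_t(\xi;\cdot)$ be the law of $\phi_t(\xi)$, and write $P_tG(\xi)=EG(\phi_t(\xi))$. For a Borel probability measure $\nu$ on $\mathcal H$, put $\nu(G)=\int G\,d\nu$ and $\nu P_t=\int P_t(\xi;\cdot)\,\nu(d\xi)$. The measure $\nu$ is invariant if $\nu P_t=\nu$ for all $t\ge0$.

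Chow's Conditions C consist of (3.1), the growth bounds

$$(4.1)\qquad \|F(u)\|^2\le b_1\|u\|_1^2+c_1,\qquad \|\Sigma(u)\|_R^2\le b_2\|u\|_1^2+c_2,$$

and a smallness condition (C3), in which $\lambda$ is taken from the range (3.3). That condition is printed as $(b_1+b_2\lambda)\wedge(k_1+k_2\lambda)\le\lambda^2/2$. A maximum is intended: the proof in [4] uses the bound on both quantities, and the bound on the first alone does not imply the conclusion (Example 2 below). We need only the bound on the second, which is (3.7). The following theorem therefore contains Theorem 7.1 of [4], whose proof yields the exponent $\lambda/4$.

THEOREM 4.1 (Invariant measures). *Assume* (3.1), (3.3) *and* (3.7). *Then the system* (3.2) *has exactly one invariant probability measure $\mu$ on $\mathcal H$. Its first moment $m=\int\|\zeta\|\,\mu(d\zeta)$ is finite, and*

$$(4.2)\qquad |P_tG(\xi)-\mu(G)|\le\sqrt6\,\operatorname{Lip}(G)\,(m+\|\xi\|)\,e^{-\lambda t/2}$$

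*for every Lipschitz function $G$ on $\mathcal H$, every $\xi\in\mathcal H$ and every $t\ge0$.*

PROOF. Put $\kappa_t=\sqrt6\,e^{-\lambda t/2}$. By Lemma 3.2,

$$(4.3)\qquad \operatorname{Lip}(P_tG)\le\kappa_t\operatorname{Lip}(G).$$

Let $\mathcal P_1$ be the set of probability measures on $\mathcal H$ with finite first moment. As for any complete separable metric space, $\mathcal P_1$ is complete in the Kantorovich metric

$$d(\nu,\nu')=\sup\{|\nu(G)-\nu'(G)|:\operatorname{Lip}(G)\le1\}$$

([13], Remark 6.5 and Theorem 6.18). By (4.3) with $G=\|\cdot\|$, the map $\nu\mapsto\nu P_t$ sends $\mathcal P_1$ into itself. By (4.3) again, $d(\nu P_t,\nu'P_t)\le\kappa_t\,d(\nu,\nu')$.

Choose $T$ with $\kappa_T<1$. Banach's theorem gives a unique $\mu\in\mathcal P_1$ with $\mu P_T=\mu$. For any $t$ we have $(\mu P_t)P_T=(\mu P_T)P_t=\mu P_t$, and hence $\mu P_t=\mu$. Consequently,

$$|P_tG(\xi)-\mu(G)|=\Big|\int[P_tG(\xi)-P_tG(\zeta)]\,\mu(d\zeta)\Big|\le\kappa_t\operatorname{Lip}(G)\,(\|\xi\|+m),$$

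which is (4.2).

Finally, let $\nu$ be any invariant probability measure, with no moment assumption. For bounded Lipschitz $G$, (4.2) and dominated convergence give $\nu(G)=\nu(P_tG)\to\mu(G)$. Such functions determine a probability measure, so $\nu=\mu$. $\square$

REMARK. The form of the noise entered only through the Hilbert–Schmidt norm $\|\cdot\|_R$. The proof therefore applies unchanged to the vector-valued Wiener fields that are also allowed in [4].

**5. Examples.** The first example applies the theorem, and the second justifies our reading of (C3).

EXAMPLE 1. Let $A=\Delta-1$, $F(u)=-a\sin u$ and $\Sigma(u)=\sigma_0(1+|\nabla u|^2)^{1/2}$, where $a$ and $\sigma_0$ are constants. Then (3.1) holds with $k_1=a^2/\eta_1$ and $k_2=\sigma_0^2r_0$. Theorem 4.1 applies whenever

$$a^2/\eta_1+\sigma_0^2r_0\lambda\le\lambda^2/2,\qquad \lambda=\min\{\alpha,\eta_1/(4\alpha)\}.$$

EXAMPLE 2. Let $\Sigma=0$ and $F(u)=\eta_1h\big((u,e_1)\big)e_1$, where $h(s)=\max\{-1,\min\{s,1\}\}$. Then (3.1) holds with $k_1=\eta_1$. Since $F$ is bounded, (4.1) holds with arbitrarily small $b_1,b_2>0$, so we may arrange that $b_1+b_2\lambda\le\lambda^2/2$. However, $A(se_1)+F(se_1)=0$ for $|s|\le1$, and the point mass at each of these states $(se_1;0)$ is invariant. Thus uniqueness can fail if the minimum in (C3) is taken literally.
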